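\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{{\rm G}}
\newcommand{\A}{{\rm A}}
\newcommand{\B}{{\rm B}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Br}{\mathbb B}
\newcommand{\cX}{\mathscr X}
\newcommand{\cP}{\mathscr P}
\newcommand{\cA}{\mathscr A}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Cluster symmetries of moduli spaces of $\G$-local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goncharov and Shen constructed a cluster Poisson structure on the moduli space
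$\cP_{\G,\bS}$, and an action on it of a group $\Gamma_{\G,\bS}$ made of mapping
classes, outer automorphisms, Weyl groups and braid groups. We determine which
elements of $\Gamma_{\G,\bS}$ are cluster transformations. On a closed surface with
one puncture, a simple reflection is cluster exactly when its vertex lies on a simple
edge of the Dynkin diagram. On all other surfaces the whole group is (quasi-)cluster,
apart from one known case of rank one. We also compute the kernel of the action when
$\G$ has rank at least two and $\bS$ is not a polygon. There are two applications.
\begin{itemize}
\item The Donaldson--Thomas transformation is cluster, except precisely for
once-punctured closed surfaces in types $A_1$, $B_n$, $C_n$, $G_2$.
\item Lusztig's braid group action on ${\rm U}_q(\mathfrak g)$ is faithful.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

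\section{Summary}

\subsection{Main results}
Throughout, $\G$ is a split simple adjoint group with universal cover $\G'$, Weyl
group $W$ and Dynkin diagram ${\rm I}$. The colored decorated surface $\bS$ is
connected and has an ideal triangulation without self-folded triangles. We work over
$\C$ and use the notation of \cite{GS}, with the numbering of its revised version.

The group $\Gamma_{\G,\bS}$ is generated by the mapping class group $\Gamma_\bS$, the
group ${\rm Out}(\G)$, a copy of $W$ for each puncture, and a braid group for each
boundary component $\pi$. The latter is the Artin group $\Br$ of $\G$ if $\pi$ has an
even number of special points. Otherwise it is the centralizer $\Br^*$ of the Garside
element $\Delta\in\Br$, the positive lift of $w_0$. The group $\Gamma_{\G,\bS}$ acts
birationally on $\cP_{\G,\bS}$ and on its unfrozen part $\cX_{\G,\bS}$.

The main theorem of Goncharov and Shen \cite[Theorem 2.6]{GS} concerns the cluster
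nature of this action. Its braid part is proved for a subgroup
$\widetilde\Br^*\subset\Br^*$, and for surfaces with at least two punctures and
boundary components in total. Its Weyl part is stated for once-punctured closed
surfaces in every type but $A_1$, but the proof \cite[Theorem 14.5]{GS} leaves these
surfaces out. Here is the sharp form of the theorem. Set
\[
{\rm J}:=\{\,i\in{\rm I}\mid s_is_j\text{ has order $3$ for some }j\in{\rm I}\,\},
\qquad W_{\rm J}:=\langle s_i\mid i\in{\rm J}\rangle .
\]

\begin{theorem}\label{main}
\begin{enumerate}
\item Suppose that $\bS$ is not a once-punctured closed surface, and that it is not a
thrice-punctured sphere if $\G={\rm PGL}_2$. Then the whole group $\Gamma_{\G,\bS}$
acts by quasi-cluster transformations of $\cP_{\G,\bS}$ and by cluster
transformations of $\cX_{\G,\bS}$.
\item Let $\bS$ be a once-punctured closed surface. An element
$(\gamma,\sigma,w)$ of $\Gamma_\bS\times{\rm Out}(\G)\ltimes W$ acts by a cluster
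transformation if and only if $w\in W_{\rm J}$.
\end{enumerate}
\end{theorem}

The exception for the thrice-punctured sphere is already recorded in \cite{GS2}. The
group $W_{\rm J}$ is as follows.
\[
\begin{array}{c|c|c|c}
\text{type of }\G & A_n\ (n\ge2),\ D_n,\ E_6,\ E_7,\ E_8,\ F_4 & B_n,\ C_n\ (n\ge3) & A_1,\ B_2,\ G_2\\ \hline
W_{\rm J} & W & S_n & 1
\end{array}
\]
Thus, for one puncture, Theorem \ref{main} proves the assertion of
\cite[Theorem 2.6(2)]{GS} for the types in the first column, and shows that it fails
in types $B_n$, $C_n$, $G_2$.

The next result says that the braid groups contribute to the cluster modular group
without collapsing. Let $r_\pi\in\Gamma_\bS$ be the rotation of $\pi$ by one special
point. It acts on $\cX_{\G,\bS}$ as the Garside element $\Delta_\pi$ does
\cite[Theorem 14.10]{GS}.

\begin{theorem}\label{kernel}
Let $\G$ have rank at least two, and let $\bS$ be different from a polygon. Then the
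kernel of the action of $\Gamma_{\G,\bS}$ on $\cX_{\G,\bS}$ is generated by the
elements $r_\pi^{-1}\Delta_\pi$.
\end{theorem}

We do not determine the kernel for polygons, nor whether $\Gamma_{\G,\bS}$ maps onto
the cluster modular group.

\subsection{Application I: Donaldson--Thomas transformations}
Let $\mathcal{DT}_{\G,\bS}\in\Gamma_{\G,\bS}$ be the product of the involution
$*\in{\rm Out}(\G)$, of all $\Delta_\pi$, and of $w_0$ at all punctures. When there
are at least two punctures and boundary components, it is the cluster
Donaldson--Thomas transformation \cite[Theorem 2.11]{GS}.

\begin{theorem}\label{DT}
If $\bS$ is a once-punctured closed surface and $\G$ has type $A_1$, $B_n$, $C_n$ or
$G_2$, the quiver of $\cX_{\G,\bS}$ has no reddening sequence. In every other case
$\mathcal{DT}_{\G,\bS}$ is the cluster Donaldson--Thomas transformation of
$\cX_{\G,\bS}$.
\end{theorem}

In the latter cases \cite{GHKK} provides the theta basis of the algebra of
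universally Laurent polynomials on $\cX_{\G,\bS}$.

\subsection{Application II: quantum groups}

\begin{theorem}\label{Lus}
For every simple Lie algebra $\mathfrak g$, Lusztig's action \cite{L} of $\Br$ on the
$\Q(q)$-algebra ${\rm U}_q(\mathfrak g)$ is faithful.
\end{theorem}

\subsection{Historical comments and the architecture of the paper}
In type $A_1$, Theorem \ref{main}(2) goes back to \cite{FoST}. In type $A_n$,
$n\ge2$, it is due to Fraser and Pylyavskyy \cite{FP}, who also indicate the
consequence for Donaldson--Thomas transformations. Like them, we study the weights of
cluster variables at the puncture, and Theorem \ref{crit} is in the spirit of their
conjectures on these weights. The results of \cite{GS2,IIO} on Weyl groups are for
admissible surfaces.

For polygons, the quasi-cluster nature of braid symmetries is known in closely
related settings \cite{Fr,SW,CGG}. A proof for all surfaces with one boundary
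component is announced in a footnote of \cite{GS}. We give one in Section
\ref{sbraid}.

Kashiwara, Kim, Oh and Park \cite{KKOP} state the question answered by Theorem
\ref{Lus} as open, and prove faithfulness on the bosonic extension. Lemma
\ref{top} is a tropical counterpart of their theorem. Reading a Garside normal form
from an action is an idea used in \cite{BT,KKOP}. The new step is the passage to
periodic configurations.

Section \ref{sbasic} fixes notation. Section \ref{sweyl} reduces Theorem
\ref{main}(2) to the existence of a cluster variable of negative degree. Sections
\ref{squiv} and \ref{sG2} decide when there is one. Section \ref{sfaith} proves
Theorems \ref{kernel} and \ref{Lus}.

\section{Basic constructions}\label{sbasic}

\subsection{Cluster varieties}
An arrow $u\to v$ means $\varepsilon_{uv}>0$, and $\varepsilon_{uv}/d_v$ is
skew-symmetric. We write $x_v$ for the cluster variables and $X_v$ for the cluster
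Poisson coordinates, so that $p^*X_u=\prod_vx_v^{\varepsilon_{uv}}$. The exchange
relation is $x_kx_k'=M_{\rm out}+M_{\rm in}$, where $p^*X_k=M_{\rm out}/M_{\rm in}$.
Put $[a]_\pm=\max(\pm a,0)$. We use three general results.

\begin{itemize}
\item[(C1)] Up to codimension two, a cluster Poisson variety is the union of any one
cluster torus and the tori adjacent to it \cite[Theorem 3.9]{GHK}.
\item[(C2)] Each $F$-polynomial has positive coefficients, constant term $1$, and a
monomial divisible by all the others. The $g$-vectors change with the initial cluster
by the tropical rule recalled in Section \ref{sineq}. Two clusters whose tropical
positive orthants have a common interior point differ by a permutation. See
\cite{FZ,GHKK,N}.
\item[(C3)] Let $Q'$ be a full subquiver of the initial quiver $Q$. The restriction to
$Q'$ of a $g$-vector of $Q$ is a non-negative combination of the $g$-vectors of a
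cluster of $Q'$ \cite[Theorem 4.8]{CL}.
\end{itemize}

A \emph{grading} is a choice of degrees of the $x_v$ for which all $p^*X_u$ have
degree zero. Every cluster variable is then homogeneous, of the same degree as the
monomial given by its $g$-vector. So (C3) gives the following.

\begin{lemma}\label{sub}
Let $Q'\subset Q$ be the full subquiver on the vertices of non-zero degree. Then $Q$
has a cluster variable of negative degree if and only if $Q'$ has one.
\end{lemma}

\subsection{Standard clusters}\label{sstd}
We recall \cite[\S\S9--12]{GS}. Take a triangle with decorated flags
$\A_1,\A_2,\A_3$ and a reduced word $(i_1,\dots,i_N)$ of $w_0$. The word gives a
chain of decorated flags $\A_2=\A^0,\dots,\A^N=\A_3$ along the base. The cluster
variables are the \emph{base variables} $\Delta_j(\A_2,\A_3)$ and the variables
$\Delta_j(\A_1,\A^k)$ of \emph{level} $j$. As $k$ grows, the latter changes only at
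the letters $j$. At such a letter we say that one variable \emph{dies} and the next
one is \emph{born}. The arrows are these.

\begin{itemize}
\item[(Q1)] Each variable has an arrow to its predecessor on the same level.
\item[(Q2)] For $x,x'$ on adjacent levels there is an arrow $x\to x'$, weighted by
the Cartan matrix, when the order of events is: $x$ is born, $x'$ is born, $x$ dies,
$x'$ dies. Between variables on the same side of the triangle there are only
half-arrows.
\item[(Q3)] Each base variable is attached to one letter. It receives an arrow from
the variable dying there and sends one to the variable born there. The first and the
last letter carry base variables.
\end{itemize}

A function of weight $\lambda$ in a decorated flag has \emph{$i$-degree}
$\langle\lambda,\alpha_i^\vee\rangle$ there. Put
$\gamma=s_{i_1}\cdots s_{i_k}\Lambda_j$. By \cite[\S10.3]{GS}, the $i$-degrees of
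$\Delta_j(\A_1,\A^k)$ at the three corners are
\begin{equation}\label{deg}
\bigl(\,\delta_{ij},\ \ [\langle\gamma,\alpha_{i^*}^\vee\rangle]_+,\ \
[\langle\gamma,\alpha_i^\vee\rangle]_-\,\bigr).
\end{equation}
Amalgamation over a triangulation of $\bS$ gives the \emph{standard clusters}. They
are related by mutations, and $\Gamma_\bS\times{\rm Out}(\G)$ acts by cluster
transformations \cite[Theorem 2.6(1)]{GS}.

\subsection{Double covers}

\begin{lemma}\label{cover}
Let $\bS$ have positive genus, and a single puncture or boundary component.
\begin{enumerate}
\item For a puncture, $W$ acts on $\cX_{\G,\bS}$ by subtraction-free maps. They fix
the positive points at which the monodromy $\mu\in{\rm H}$ equals $1$.
\item For a boundary component, the braid group acts on $\cP_{\G,\bS}$ by Poisson maps.
\item In a standard cluster, the tropicalization of $\mathcal{DT}_{\G,\bS}$ is
$-{\rm id}$ on the positive orthant.
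\end{enumerate}
\end{lemma}

\begin{proof}
A connected double cover of $\bS$, trivial over the peripheral loop, has two
punctures or two boundary components. Pull-back identifies a standard torus of $\bS$
with the fixed locus of the deck involution in a standard torus of the cover. Each
element of $W$ or of the braid group is the restriction of the product of its two
copies.

(1) On the cover, $s_i$ at a puncture $p$ is a transposition of two coordinates in a
suitable cluster \cite[Definition 14.4, Theorem 14.5]{GS}. It inverts the monomial
$\alpha_i(\mu_p)$, which is therefore a non-zero power of their ratio.

(2) The Poisson bracket for $\bS$ is, up to a factor, obtained by restricting
brackets of deck-invariant functions. Equivariant Poisson maps preserve it. Now apply
\cite[Theorem 2.6(3)]{GS} to the cover, together with Lemma \ref{fixed} below.

(3) This holds on the cover by \cite[Theorem 2.11]{GS}.
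\end{proof}

\section{Quasi-cluster nature of the braid group action}\label{sbraid}

\begin{lemma}\label{fixed}
One has $\widetilde\Br^*=\Br^*$. That is, $\Br^*$ is generated by the positive lifts
of the elements $w\in W$ with $w^*=w$.
\end{lemma}

\begin{proof}
Conjugation by $\Delta$ is the diagram automorphism $*$. By \cite[\S4]{Mi}, the fixed
subgroup of a diagram automorphism is generated by the lifts of the longest elements
of the parabolic subgroups given by its orbits in ${\rm I}$.
\end{proof}

Together with \cite[Theorems 2.6 and 14.5]{GS}, this reduces Theorem \ref{main}(1) to
the following statement. We write $T_w$ for the action of the positive lift of $w$.

\begin{proposition}\label{onebd}
Let $\bS$ have no punctures and one boundary component, with $d$ special points. Let
$w\in W$, with $w^*=w$ if $d$ is odd. Then $T_w$ is a quasi-cluster transformation of
$\cP_{\G,\bS}$.
\end{proposition}

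\begin{proof}
We may assume that all intervals are colored. The map $\cA_{\G',\bS}\to\cP_{\G,\bS}$
is generically finite, equivariant, and monomial in every cluster \cite[\S13.2]{GS}.
So we can work with decorated flags. Number the special points $1,\dots,d$. On the
boundary intervals choose reduced words starting alternately with $w$ and $w^*$, and
let $k'$ be the point of the $k$-th interval where this prefix ends. The map $T_w$
replaces the flag at $k$ by the flag at $k'$.

A \emph{fan} is the amalgamation of the elementary triangles with a common apex over
a word, its base. If two fans form a quadrilateral in which their bases are opposite
sides, we can \emph{flip} the diagonal. This moves the letters of one base past those
of the other, and each step is a mutation or does nothing
\cite[\S\S11.3, 11.6, Case 1]{GS}.

\smallskip
\emph{Positive genus.} We may assume $1'\ne1$, since otherwise $T_w$ is a Dehn twist
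up to a change of decorations. Triangulate $\bS$ using only the point $1$, and view
the triangle containing the boundary as one fan over the whole boundary word. This is
a standard cluster. Cut the fan along the diagonal to $1'$, into a fan $\Phi_0$ with
base $(1,1')$ and a fan $\Phi_1$.

We move $\Phi_0$ around the point $1$. Across the long side of $\Phi_0$ ending at $1$
lies a corner of another region. If this region is an interior triangle, mutate
inside it to make this corner its apex. Whenever the corner is the apex of its
region, flip. The two fans share only one side, because the base of $\Phi_0$ is not a
closed curve. The flip transfers the corner from $1$ to $1'$ and moves $\Phi_0$ to the
next arc. After all corners have been passed, $\Phi_0$ meets the other end of
$\Phi_1$. Together they form a fan whose base runs from $1'$ to $1'$.

\smallskip
\emph{Polygons.} Use the fan with apex $1$ and base from $2$ to $d$, and treat one
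letter at a time. Apply the reflection of \cite[\S11.5]{GS} to the first elementary
triangle, flip the result to the other end of the fan, and reflect it back there.
This moves the apex and both ends of the base by one letter. A reflection changes
only a frozen variable, by a monomial, and preserves the unfrozen Poisson coordinates
\cite[\S12.1]{GS}.

\smallskip
In both cases we reach a standard cluster of the flags at $1',\dots,d'$, except for
the choice of decorations. All $h$-distances along the boundary are monomials in the
frozen variables. Correcting the decorations therefore multiplies the cluster
variables by frozen monomials, and it does not change the unfrozen Poisson
coordinates. So $T_w$ is a sequence of mutations followed by a monomial change of the
frozen Poisson coordinates.

It remains to see that $T_w$ is Poisson. In positive genus this is Lemma
\ref{cover}(2). For a polygon or a punctured polygon, the parallel transports between
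consecutive pinnings give an equivariant map $\cP_{\G,\bS}\to\B^d$. The functions on
the $k$-th factor are generated, as a Poisson algebra, by $\mathcal W_{k,i}$ and
$\mathcal K_{k,i}^{\pm1}$. These generators satisfy the same relations on both
surfaces: see \cite[Theorems 4.6 and 4.8]{GS} for equal or adjacent special points,
while at other pairs of points they commute. So both maps are Poisson for one and the
same structure on $\B^d$. The map is dominant for the punctured polygon, where $T_w$
is known to be Poisson, and it is an embedding for the polygon.
\end{proof}

\section{The Weyl group action for a once-punctured surface}\label{sweyl}

In Sections \ref{sweyl}--\ref{sG2}, $\bS$ is closed, of genus $g\ge1$, with one
puncture. Each cluster variable $x$ has a weight $\wt x$ at the puncture, and hence an
$i$-degree. For the standard variables it is the sum of the degrees at the corners, so
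their weights are dominant.

\begin{theorem}\label{crit}
If a cluster contains variables of positive and of negative $i$-degree, then it
contains exactly one of each. The reflection $s_i$ interchanges the two corresponding
Poisson coordinates and fixes the others. Such a cluster exists as soon as some
cluster variable has negative $i$-degree.
\end{theorem}

\begin{theorem}\label{neg}
A cluster variable of negative $i$-degree exists if and only if $i\in{\rm J}$.
\end{theorem}

\subsection{Horizontal divisors}
Let $\Lambda$ be the character lattice of a cluster torus, $\Lambda_0$ the kernel of
the form on it, and $K$ the field generated by the Casimir monomials $X^n$,
$n\in\Lambda_0$. By \cite[Theorem 4.3]{GS}, $K$ is the algebraic closure of $\C(\mu)$
in the function field. So $K$ is $W$-stable, and $\Lambda_0$ has the same rank as $\G$.

A prime divisor is \emph{horizontal} if its valuation is trivial on $K$. Let $\cV$ be
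the set of horizontal prime divisors of all cluster tori, viewed as valuations. For a
cluster $\bf c$, let $E_v=E_v^{\bf c}$ be the divisor $X_v=-1$ in the torus obtained by
mutation at $v$. The quiver is connected, so $E_v$ is horizontal, and $X_u$ has order
$\varepsilon_{uv}$ along it. By (C1), for every $\bf c$,
\begin{equation}\label{V}
\cV=\{\text{horizontal prime divisors of the torus }{\rm T}_{\bf c}\}\ \sqcup\ \{E_v^{\bf c}\}.
\end{equation}

We need a theorem of Pickrell and Xia. Let ${\rm K}$ be a compact form of $\G'$. A
function on ${\rm Hom}(\pi_1\bS,{\rm K})$ that is invariant under conjugation and
under $\Gamma_\bS$ is almost everywhere constant on the connected components of the
sets with fixed conjugacy class of the peripheral monodromy. See \cite[\S2]{PX1} for
$g=1$, and \cite{PX2} for $g>1$.

\begin{lemma}\label{perm}
The group $W$ permutes $\cV$.
\end{lemma}

\begin{proof}
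Let $\mathscr Y\subset\cX_{\G,\bS}$ be the open substack where the centralizer of the
peripheral monodromy is a maximal torus. The group $W$ acts on it by automorphisms. We
show that $\cV$ is the set of horizontal prime divisors of $\mathscr Y$.

Any one mutation of a standard cluster takes place in a triangle or a quadrilateral.
For these polygons the cluster tori are open subsets of the moduli spaces, since the
coordinate rings of their $\cA$-spaces are the upper cluster algebras \cite{BFZ,SW}.
Gluing is an open embedding modulo the Cartan groups of the edges
\cite[Lemma 3.15]{GS}. Hence a standard torus and its neighbours are open in
$\cX_{\G,\bS}$. By \eqref{V}, every element of $\cV$ is a divisor of $\mathscr Y$.

Conversely, the prime divisors of $\mathscr Y$ that meet no standard torus form a
finite $\Gamma_\bS$-invariant set. Forgetting the framing and lifting to $\G'$, they
give an invariant hypersurface $f=0$ in ${\rm Hom}(\pi_1\bS,\G')=\G'^{\,2g}$. This
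variety is factorial and its units are constant. So $f$ is conjugation invariant, and
$\Gamma_\bS$ multiplies it by a character. The abelianization of $\Gamma_\bS$ is
finite, so we may replace $f$ by a power and assume it invariant.

Let $\chi_j$ be the fundamental characters of the peripheral monodromy. By the theorem
of Pickrell and Xia, $df\wedge\bigwedge_jd\chi_j$ vanishes on ${\rm K}^{2g}$, hence
identically. So $f$ is algebraic over $\C(\chi_j)$. The constant term of its minimal
equation is a non-zero polynomial in the $\chi_j$ that vanishes on $f=0$. Therefore
none of these divisors is horizontal.
\end{proof}

Let $\Cl$ be the $\Q$-vector space with basis $\cV$, modulo divisors of functions. By
\eqref{V} it is spanned by the $E_v$, with relations $\sum_v\varepsilon_{uv}E_v=0$. Its
dimension is thus the rank of $\G$.

\begin{lemma}\label{class}
There is a $W$-equivariant isomorphism from $\Cl$ to the rational weight space that
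sends $E^{\bf c}_v$ to $\wt x^{\bf c}_v$ for every cluster $\bf c$.
\end{lemma}

\begin{proof}
The framing and a character $\lambda$ of ${\rm H}$ define a line bundle on
$\mathscr Y$, and hence a class $c(\lambda)\in\Cl$. All framings of a local system in
$\mathscr Y$ contain the same maximal torus, so $c$ is $W$-equivariant.

A standard variable $x_v$ is a polynomial in the decorated flags at two or three lifts
of the puncture. Choose deck transformations carrying one fixed lift to these. Then a
power of $x_v$ becomes a section of the line bundle given by the same multiple of
$\wt x_v$. The variable $x_v$ is invertible on the standard torus and on the tori
mutated at $u\ne v$. On the torus mutated at $v$ it is a unit times $1+X_v$. Thus
$c(\wt x_v)=E_v$. So $c$ is onto, and by dimension it is an isomorphism.

Mutation at $k$ preserves $E_v$ for $v\ne k$, and
$\dv(1+X_k)=E_k+E_k'-\sum_v[\varepsilon_{kv}]_-E_v$. This is also the mutation rule
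for the weights.
\end{proof}

A linear form $\theta:\Lambda\to\R$ defines the monomial valuation
$\theta(\sum c_nX^n)=\min\{\theta(n)\mid c_n\ne0\}$.

\begin{lemma}\label{val}
If $\theta$ vanishes on $\Lambda_0$, then $\theta(s_i^*f)=\theta(f)$ for all rational
functions $f\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{cover}(1), $s_i$ has a tropicalization $s_i^t$. It is a piecewise linear
involution fixing $\Lambda_0^\perp$ pointwise. If the coordinates of $\theta$ are
linearly independent over $\Q$, so are those of $s_i^t\theta$. Distinct monomials in
the $s_i^*X_v$ then have distinct valuations, and $\theta(s_i^*f)=(s_i^t\theta)(f)$.
Both sides are continuous in $\theta$, so this identity holds for all $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Put $s=s_i$. Let $x_a,x_b$ be variables of a cluster $\bf c$ with $i$-degrees
$\delta_a>0>\delta_b$, and put $D=|\delta_b|E_a+\delta_aE_b$. By Lemma \ref{class}
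its class is $s$-invariant. After replacing $D$ by a multiple we have $sD-D=\dv f$.

The function $f\cdot s^*f$ has divisor zero. By \eqref{V} it is an element of $K$
times a monomial of order zero along every $E_v$, so it lies in $K$. Lemma \ref{val}
now gives $\theta(f)=0$ for all $\theta\in\Lambda_0^\perp$. But $f$ has no horizontal
poles on ${\rm T}_{\bf c}$, so it is a Laurent polynomial over $K$ with exponents in
$\Lambda/\Lambda_0$. Its Newton polytope is the origin. Hence $f\in K$ and $sD=D$.

The class of $E_a$ is not $s$-invariant, so $sE_a=E_b$. This holds for every choice of
$a$ and $b$, so they are unique. All other variables have degree zero, and the same
argument with $D=E_v$ gives $sE_v=E_v$ for $v\ne a,b$.

Thus $s$ permutes the horizontal divisors of ${\rm T}_{\bf c}$, and $s^*X_u$ is a
monomial times an element of $K$. By Lemma \ref{val}, $s^*X_u=c_uX_u$ with $c_u\in K$.
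If $u\ne a,b$, both $X_u$ and $s^*X_u$ equal $-1$ on $E_u$, so $c_u=1$.

Comparing orders along $E_a$ and $E_b$ gives $\varepsilon_{ua}=\varepsilon_{ub}$ for
all $u$. So the basis vectors $e_a,e_b$ are positively proportional modulo
$\Lambda_0$. On $E_b$ we have $c_aX_a=-1$, which forces
$e_a\in\mathbb Ze_b+\Lambda_0$, and the same holds with $a$ and $b$ interchanged.
Hence $X_a/X_b\in K$. Then $s^*X_a/X_b$ lies in $K$ and equals $1$ on $E_b$. So
$s^*X_a=X_b$.

For the last assertion, mutate from a standard cluster until a negative degree first
appears. If no degree were positive at that moment, the grading would be supported at
one vertex. That vertex would be isolated, which is impossible. \qed

\subsection{Proof of Theorems \ref{main}(2) and \ref{DT}}
We use Theorem \ref{neg}, proved in the next two sections. The cluster elements of
$W$ form a subgroup, which contains $W_{\rm J}$ by Theorem \ref{crit}. Let $w$ be
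cluster and of minimal length in $wW_{\rm J}$, so that $w\alpha_j^\vee>0$ for
$j\in{\rm J}$. By Lemma \ref{class}, $w^{-1}$ sends weights of cluster variables to
weights of cluster variables. So for $j\notin{\rm J}$ we have
$\langle\wt x,w\alpha_j^\vee\rangle\ge0$ for all standard $x$. These weights are
dominant and span the weight space, so $w\alpha_j^\vee>0$ again. Hence $w=1$. This
proves Theorem \ref{main}(2).

A reddening sequence produces cluster variables whose $g$-vectors are minus the
initial ones. Some of them have negative $i$-degree, for each $i$. So there is no such
sequence if ${\rm J}\ne{\rm I}$. In the remaining cases of positive genus with one
puncture or boundary component, $\mathcal{DT}_{\G,\bS}$ is cluster by Theorem
\ref{main}. Lemma \ref{cover}(3) is then the defining property of the cluster
Donaldson--Thomas transformation \cite{GS2}. Polygons are treated in \cite{SW}, and
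all other surfaces in \cite[Theorem 2.11]{GS}. \qed

\section{Cluster variables of negative degree}\label{squiv}

We prove Theorem \ref{neg} for $\G$ not of type $G_2$. Fix $i$, and let $Q_i$ be the
full subquiver of a standard quiver on the variables of non-zero $i$-degree. By Lemma
\ref{sub} it suffices to study $Q_i$. We shall choose the reduced words so that $Q_i$
is the quiver of a triangulated orbifold.

Recall from \cite{FoST,FeST} that an ideal triangulation of an orbifold $\Sigma$
joins each orbifold point to a marked point by a pending arc. Its cluster variables
are labelled by tagged arcs. If $\Sigma$ is closed and has just one puncture, only
plain arcs occur. Otherwise all tagged arcs occur. Each puncture $p$ gives a grading:
the number of plain ends at $p$ minus the number of notched ones. A pending arc is
counted once or twice, according to the weight of its orbifold point. So Theorem
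\ref{neg} follows from the next statement.

\begin{proposition}\label{orb}
Let $\G$ be not of type $G_2$. For a suitable standard cluster, $Q_i$ is the quiver of
an ideal triangulation of a connected orbifold $\Sigma$, and the $i$-degree is the
grading given by a puncture $p$. The orbifold has a marked point other than $p$ if
and only if $i\in{\rm J}$.
\end{proposition}

\subsection{The case $i\ne i^*$}
Here $i\in{\rm J}$. The element $s_{i^*}w_0s_{i^*}=w_0s_is_{i^*}$ has length $N-2$, so
some reduced word of $w_0$ starts and ends with $i^*$. Use it in every triangle. By
\eqref{deg}, the variables of non-zero degree have degree one and form three oriented
paths. One is the level $i$, around the corner $1$. The other two are single arrows
between variables on the sides, around the corners $2$ and $3$.

There are further arrows only if $i$ and $i^*$ are adjacent. These are half-arrows
along the three sides. They run around the triangle in one direction, and cancel
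under gluing. So $Q_i$ is an oriented cycle, the quiver of a punctured polygon.

\subsection{The case $i=i^*$: the reduced word}
Let $m_{ab}$ be the order of $s_as_b$. A \emph{block} at $a\in{\rm I}$ is an
alternating word $(b,a,b,\dots)$ of length $m_{ab}-1$, where $b\ne a$. Its product
$\beta$ satisfies $\beta^{-1}\alpha_a=\alpha_{a'}$, where $a'=b$ if $m_{ab}=3$, and
$a'=a$ if $m_{ab}$ is even.

If $w\ne1$ and $w^{-1}\alpha_a$ is a simple root, then some reduced word of $w$ starts
with a block at $a$; compare \cite{BH}. Indeed, let $b$ be a left descent of $w$. Then
$b\ne a$, and both $a$ and $b$ are left descents of $s_aw$. So $s_aw$ starts with the
longest element of $\langle s_a,s_b\rangle$.

Applying this repeatedly to $s_iw_0$, we get a reduced word of $w_0$ consisting of the
letter $i$ followed by blocks. The \emph{current vertex} $a$ starts at $i$, changes to
$a'$ after each block, and ends at $i$. It moves only along simple edges, so it stays
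at $i$ if $i\notin{\rm J}$.

If $m_{ij}=3$, the current vertex does leave $i$. Indeed, the inversion roots of a
block lie, together with $\alpha_i$, in a parabolic subsystem of rank two of the type
of that block. So the block in which $\alpha_j$ is inverted has $m_{ab}=3$.

\subsection{The case $i=i^*$: the quiver}\label{sblocks}
By \eqref{deg}, after the first letter all degrees at the corner $2$ vanish. Between
two blocks exactly one living variable has non-zero degree at the corner $3$. It lies
on the current level and has degree one there. Call these variables $y_0,\dots,y_n$,
in order of birth. Then $y_0$ is born at the first letter and
$y_n=\Delta_i(\A_1,\A_3)$. Formula \eqref{deg} and the rules (Q1), (Q2) describe the
blocks.

\begin{itemize}
\item A block $(b)$ creates no variable of non-zero degree at the corner $3$.
\item A block $(b,a)$ creates $y_{h+1}$ on the level $b$, with an arrow
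$y_h\to y_{h+1}$.
\item A block $(b,a,b)$ creates a variable $u$ on the level $b$, of degree
$-\langle\alpha_b,\alpha_a^\vee\rangle\in\{1,2\}$ at the corner $3$, and then
$y_{h+1}$ on the level $a$. The arrows $y_h\to u\to y_{h+1}\to y_h$ are those of a
digon with sides $y_h,y_{h+1}$ and a pending arc $u$. Here $b\ne i$, because
$\alpha_b$ and $\alpha_i$ have different lengths.
\end{itemize}

The other variables of non-zero degree are $\Delta_i(\A_2,\A_3)$ and the remaining
variables of level $i$. The first letter gives the oriented triangle
\begin{equation}\label{tri}
y_0\to\Delta_i(\A_1,\A_2)\to\Delta_i(\A_2,\A_3)\to y_0 .
\end{equation}

Draw each $y_h$ of level $i$ as an arc between the corners $1$ and $3$. These arcs cut
the triangle into the triangle \eqref{tri} and digons. Let $y_k,y_l$ be consecutive
arcs of this kind. If $l=k+1$, they bound a digon with an orbifold point, as above.

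If $l>k+1$, let $z_1,\dots,z_m$ be the variables of level $i$ between them. These have
degrees $(1,0,0)$. Besides the arrows already listed, (Q1) gives
$y_l\to z_m\to\dots\to z_1\to y_k$. By (Q2), an arrow joins the level $i$ to a variable
of an adjacent level only if a letter $i$ occurs during the life of that variable.
Among $y_{k+1},\dots,y_{l-1}$ and the pending variables between them, this happens
only for $y_{k+1}$ and $y_{l-1}$. The resulting arrows are $y_{k+1}\to z_1$ and
$z_m\to y_{l-1}$. They cancel if $l=k+2$, in which case $m=1$.

This is the quiver of a digon with a hole. The arcs $z_h$ join the hole to the corner
$1$, and $y_{k+1},\dots,y_{l-1}$ join it to the corner $3$. There are two triangles
\[
y_k\to y_{k+1}\to z_1\to y_k,\qquad y_{l-1}\to y_l\to z_m\to y_{l-1}.
\]
Each arrow $z_{h+1}\to z_h$, and each block $(b,a)$ between $y_{k+1}$ and $y_{l-1}$,
gives a triangle with one side on the hole. The blocks $(b,a,b)$ give digons with
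orbifold points. If the hole has no sides, it is a puncture.

Gluing over all triangles of $\bS$ we get $\Sigma$. It has a marked point other than
$p$ exactly when the current vertex leaves $i$. Proposition \ref{orb} is proved. \qed

\section{The group $G_2$}\label{sG2}

Here ${\rm J}$ is empty, and we must show that $Q_i$ has no variable of negative
degree. The quiver $Q_i$ does not come from an orbifold. We compute the asymptotics
of $s=s_i$ and show that it is incompatible with Theorem \ref{crit}.

\subsection{A convenient cluster}
Use the word $(i,j,i,j,i,j)$, and let $\alpha_i$ be long. By \eqref{deg} the level $i$
gives variables $y_0,y_1,y_2$ of degrees $(1,0,1)$, $(1,0,2)$, $(1,0,1)$. The level $j$
gives $u_1,u_2$ of degree $(0,0,1)$. The arrows are \eqref{tri} and
\[
y_2\to y_1\to y_0,\qquad u_2\to u_1,\qquad y_0\to u_1\to y_1\to u_2\to y_2 ,
\]
and the $u$'s enter the exchange relations of the $y$'s cubed. For the short root,
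$\varepsilon$ is replaced by $-\varepsilon^T$ and the degrees of the $u$'s are tripled.
This correspondence commutes with mutations and preserves the signs of degrees. So it
suffices to treat the long root.

Mutate $y_1$ to $l=(y_2u_1^3+y_0u_2^3)/y_1$, of degree $(0,0,2)$. The arrows become
\eqref{tri} and
\[
y_0\to l\to y_2\to y_0,\qquad l\to u_1\rightrightarrows u_2\to l .
\]
In the rest of this section $p$ refers to $Q_i$. We have
\begin{equation}\label{XG}
p^*X_l=\frac{y_2u_1^3}{y_0u_2^3},\qquad p^*X_{u_1}=\frac{u_2^2}{l},\qquad
p^*X_{u_2}=\frac{l}{u_1^2}.
\end{equation}
Call the variables other than $u_1,u_2$ \emph{arcs}. They cut each triangle of $\bS$
into two smaller triangles and a hole, bounded by the loop $l$. Define $u_k$ for all
$k$ by $u_{k-1}u_{k+1}=u_k^2+l$. Then
\begin{equation}\label{rec}
u_{k-1}+u_{k+1}=\varphi u_k,\qquad\varphi=(u_1^2+u_2^2+l)/u_1u_2 .
\end{equation}
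Let $\bf c$ be the cluster obtained by mutating $y_1$ in every triangle. Let $\bf c'$
be obtained from $\bf c$ by replacing $(u_1,u_2)$ by $(u_2,u_3)$ in every triangle. We
identify their quivers.

\begin{lemma}\label{one}
Every grading of $Q_i$ is a multiple of the $i$-degree.
\end{lemma}

\begin{proof}
By \eqref{XG}, $\deg u_1=\deg u_2=\frac12\deg l$. To the corner between the sides
$e,e'$ of a small triangle with third side $e''$, assign $\deg e''-\deg e-\deg e'$. The
grading conditions at the arcs say that consecutive corners around the puncture get
the same number. There is one puncture, so all arcs have the same degree.
\end{proof}

\subsection{Asymptotics of the reflection}
Let all coordinates $X_v$, $v\in Q_i$, of the cluster $\bf c$ tend to $+\infty$. Write
$F\asymp F'$ if $|F/F'|$ stays bounded away from $0$ and $\infty$. Signs play no role
below.

\begin{lemma}\label{asym}
The coordinates $X_v'$ of $\bf c'$ satisfy $s^*X_v'\asymp X_v^{-1}$ for $v\in Q_i$.
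\end{lemma}

\begin{proof}
\emph{Step 1: planes.} Work on the universal cover of $\bS$. Rescaling the decorations
of each triangle separately by $\ker\alpha_i$ does not change the $X_v$, $v\in Q_i$.
Use this to make $\Delta_j=1$ on all sides.

Let ${\rm P}_i$ be the minimal parabolic subgroup of $\G'$ for $i$. The fiber of
$\G'/{\rm U}\to\G'/[{\rm P}_i,{\rm P}_i]$ through $\A_k$ is a symplectic plane $V_k$
minus the origin, and $\A_k$ is a vector $v_k\in V_k$. A regular function of
$i$-degree $d$ in $\A_k$ is a form of degree $d$ on $V_k$. The pairing $\Delta_i$
between the planes at the ends of a side has determinant $\pm\Delta_j^3$
\cite[\S11.6, Case 1]{GS}, so it identifies them.

Identify $V_1$ with $V_3$ along their common side, and let $h\in{\rm SL}(V_3)$ be the
holonomy around the triangle. Then $y_2=\pm\langle v_1,v_3\rangle$. The $i$-th
potential at the corner $2$ equals $y_0/\Delta_i(\A_1,\A_2)\Delta_i(\A_2,\A_3)$
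\cite[\S12.4]{GS}. This means that $y_0=\pm\langle v_1,hv_3\rangle$.

\smallskip
\emph{Step 2: the hole.} We claim that, for a constant $c\neq0$,
\begin{equation}\label{hol}
\langle v_3,hv_3\rangle=c\,l,\qquad u_k(hv_3)=\pm u_{k-3}(v_3).
\end{equation}
Mutating the standard cluster at $u_1$ and then at $u_2$ gives
$u_1'=(y_0u_2+y_1)/u_1$ and
\[
z=(u_1'+y_2)/u_2=(y_0u_3+y_2u_0)/l .
\]
The variable $z$ has degree $(1,0,0)$, so $z=\xi(v_1)$ for a linear form $\xi$.
Cramer's rule gives
$\langle v_3,hv_3\rangle z=\pm y_0\xi(v_3)\pm y_2\xi(hv_3)$. The forms $y_0,y_2$ in
$v_1$ are independent. So $\xi(v_3)=\pm cu_3$ and $\xi(hv_3)=\pm cu_0$, where
$c=\langle v_3,hv_3\rangle/l$.

The coordinate ring of the triangle is factorial. Its cluster variables are pairwise
non-associate primes, and its units are the frozen monomials \cite{GLS}. So $c$ is
regular, of degree $(0,0,0)$, and $z=\pm c\,u_3(v_1)$. The second factor has odd
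degree and is not a unit. Hence $c$ is a unit of degree $(0,0,0)$, that is, a constant.
This proves \eqref{hol} for $k=3$. The shift $u_k\mapsto u_{k+1}$ preserves the quiver,
so the same argument applies to all $k$, with the same sign. By \eqref{rec},
${\rm tr}\,h=\pm(\varphi^3-3\varphi)$.

\smallskip
\emph{Step 3: the second eigenvector.} At a lift of the puncture the monodromy has two
eigenlines in $V$. They are spanned by $v$ and by a vector $v^-$ with
$\langle v,v^-\rangle=1$, and $s$ replaces $v$ by $v^-$. For a linear form $\xi$ put
$\zeta(\xi)=\xi(v^-)/\xi(v)$. Then
\[
\zeta(\xi)-\zeta(\xi')=\pm\frac{\xi\wedge\xi'}{\xi(v)\xi'(v)} .
\]
Each end of an arc gives a form $\langle\,\cdot\,,v'\rangle$, where $v'$ is the vector
at the other end. Order these ends around the puncture in the direction of the arrows.
The increment of $\zeta$ across a corner $(e,e')$ with opposite side $e''$ is
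$\pm e''/ee'$. Across a hole it is ${}\asymp{\rm tr}\,h/l\asymp u_2^3/u_1^3l$, because
$\varphi\asymp u_2/u_1\to\infty$ by \eqref{XG}.

The ratio of the increment after an end of an arc $e$ to the increment before it is
${}\asymp X_e^{-1}$. The only exception is the second end of a loop $l$, where it is
${}\asymp X_l^{-1}\varphi^{-6}$. So the increments decrease rapidly, and the kernels of
our forms converge to an eigenline other than $v$. Hence $\zeta\to0$ along the
sequence of ends, and at each end $\zeta$ is ${}\asymp$ the next increment.

Let $\zeta,\zeta'$ be these values at the two ends of an arc $e$. The formulas for the
increments give $e^2\zeta\zeta'\asymp X_e^{-1}\to0$, both for loops $l$ and for the
other arcs. Therefore
\[
\langle v^-,v'^-\rangle=\pm\langle v,v'\rangle^{-1}\pm\langle v,v'\rangle\zeta\zeta'\asymp e^{-1}.
\]

The second end of $l$ gives the form $\langle\,\cdot\,,hv\rangle$, and there
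$\zeta\asymp y_0/ly_2$. By \eqref{hol}, $\zeta(u_k)$ differs from this value by a
constant times $u_{k-3}/u_kl$. By \eqref{XG} we have $u_3\asymp u_2^2/u_1$,
$u_0\asymp l/u_2$ and $u_{-1}\asymp l/u_1$. So for $k=2,3$ the difference is at least
of order $u_1/u_2^3$, which is $X_lX_{u_2}$ times $y_0/ly_2$. Hence
\[
u_2(v^-)\asymp u_{-1}/l\asymp u_1^{-1},\qquad u_3(v^-)\asymp u_0/l\asymp u_2^{-1}.
\]
Thus every variable of $\bf c'$, evaluated on the vectors $v^-$, is ${}\asymp$ the
inverse of the corresponding variable of $\bf c$.
\end{proof}

\subsection{A quadratic inequality}\label{sineq}
Suppose that $Q_i$ has a variable of negative degree. By Theorem \ref{crit} and its
proof, mutations inside $Q_i$ lead to a cluster $\bf t$ in which $s$ is a transposition
of two coordinates, and all other variables have degree zero. Let $x$ be one of these
other variables of $Q_i$. By Lemma \ref{one} there is a Laurent monomial $f$ in the
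Poisson coordinates of $\bf t$ on $Q_i$ such that $p^*f$ is a positive power of $x$.
Replacing $f$ by $f\cdot s^*f$, we may assume that $s^*f=f$.

In any cluster of $Q_i$, the separation formula \cite{FZ} writes $f$ as a monomial
times a power of the $F$-polynomial of $x$. By (C2), $f$ has a smallest exponent $n^-$
and a largest exponent $n^+$. Put $g^\pm=p^*n^\pm$. The tropical rule for $g$-vectors
says that, under mutation at $k$, the monomial $x^g$ with $g=g^-$ or $g=-g^+$ changes
by the substitution
\begin{equation}\label{rule}
x_k\mapsto M_{\rm out}/x_k'\ \text{ if }g_k\ge0,\qquad
x_k\mapsto M_{\rm in}/x_k'\ \text{ if }g_k\le0 .
\end{equation}
In $\bf t$ we have $g^+=g^-\ne0$. Therefore $g^++g^-\ne0$ in every cluster.

Put $(g,n)=\sum_vg_vn_v/d_v$, so that $(p^*n,n')$ is skew-symmetric. By \eqref{rule},
the numbers $g_v^-/d_v$ are the coordinates of one max-plus tropical point of the
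Poisson variety. The tropicalization of $f$ at this point is the maximum of $(g^-,n)$
over the exponents $n$ of $f$. Computed in $\bf t$, it is zero; compare \cite{C}. So
$(g^-,n^+)\le0=(g^-,n^-)$. By skew-symmetry,
\begin{equation}\label{ineq}
(g^-,m)\le0\qquad\text{whenever }\ p^*m=g^++g^-.
\end{equation}

Since $f$ is $s$-invariant, Lemma \ref{asym} shows that $n^+$ in $\bf c$ equals $-n^-$
in $\bf c'$. Let $\alpha,\beta$ be the components of $g^-$ at $u_1,u_2$ in one triangle
of $\bf c$. Apply \eqref{rule} at $u_1$, where $M_{\rm out}=u_2^2$ and $M_{\rm in}=l$.
We find that in $\bf c$ the vector $g^++g^-$ has the components
\[
-|\alpha|-\beta\ \text{ at }u_1,\qquad\alpha+\beta\ \text{ at }u_2,\qquad
[\alpha]_-\ \text{ at }l,
\]
and zero at the other arcs. By \eqref{XG} it equals $p^*m$, where
\[
2m=\sum_{\rm triangles}(\alpha+\beta)\,e_{u_1}+(|\alpha|+\beta)\,e_{u_2}.
\]
So $(g^-,m)$ is a positive multiple of
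$\sum\bigl(\alpha(\alpha+\beta)+\beta(|\alpha|+\beta)\bigr)$. A summand equals
$(\alpha+\beta)^2$ if $\alpha\ge0$, and $\alpha^2+\beta^2$ if $\alpha<0$. By
\eqref{ineq}, $\alpha\ge0$ and $\alpha+\beta=0$ in every triangle. Then $m=0$ and
$g^++g^-=0$, a contradiction. Theorem \ref{neg} is proved. \qed

\section{Faithfulness of the braid group actions}\label{sfaith}

\begin{proposition}\label{disc}
Let $d\ge1$ and $b\in\Br$, with $b\in\Br^*$ if $d$ is odd. Suppose that $T_b$ fixes the
isomorphism class of a generic $\G$-local system on a circle with $d$ flags. Then $b$
is a power of $\Delta^d$.
\end{proposition}

\subsection{Lusztig data}
Let ${\rm D}_M$ be the punctured disc with $M$ special points, $M$ even. Put a reduced
word of $w_0$ on each boundary interval, and call it a \emph{segment}. Assign a
parameter $t_k$ to each letter. The flags $x_{i_1}(t_1)\cdots x_{i_k}(t_k)\B^-$, with
$\B$ at the puncture and the full product as monodromy, give a point of
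$\cX_{\G,{\rm D}_M}$. Its cluster coordinates are the ratios of consecutive parameters
on each level \cite[\S11.8]{GS}.

We use tropical parameters that are non-negative integers. On each segment they form a
Lusztig datum, that is, an element of the crystal $B(\infty)$, and braid moves act by
Lusztig's transition maps. For a word ending in $i$, the last parameter $\epsilon_i$
does not depend on the rest of the word. A non-zero datum has $\epsilon_i>0$ for some
$i$, because the crystal has a unique highest element. See \cite{L,BZ}.

Write $w^{(j)}$ for the result of applying $*$ to $w$ exactly $j$ times. The map $T_w$
only regroups the letters. It cuts the \emph{head} $w^{(j)}$ from the segment $j$, and
makes it the \emph{tail} of the segment $j-1$.

Every braid has a Garside normal form $b=\Delta^\nu w_1\cdots w_m$. Here $w_k\ne1,w_0$,
and each left descent of $w_k$ is a right descent of $w_{k-1}$. For $b^{-1}$ the pair
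$(\nu,m)$ becomes $(-\nu-m,m)$. Take $M>2m+4$. The data below are supported on at most
$m+1$ consecutive segments, and we call the last non-zero one the \emph{top} segment.

\begin{lemma}\label{top}
If $m\ge1$, there is a datum with top segment $\nu+m$ whose image under $T_b$ has top
segment $0$.
\end{lemma}

\begin{proof}
The factor $\Delta^\nu$ just renumbers the segments, so let $\nu=0$. We say that a datum
is at \emph{stage} $k$ after it has been regrouped by $w_1,\dots,w_k$. At stage $m$ take
any non-zero datum supported on the tail $w_m^{(1)}$ of the segment $0$. We show by
descending induction that at stage $k\ge1$ the top segment is $m-k$, and that its tail
$w_k^{(m-k+1)}$ is non-zero.

Assume this for $k$. At stage $k-1$ the top segment is then $j=m-k+1$, and it is
supported on its head $h=w_k^{(j)}$. For $k=1$ this is the assertion of the lemma. For
$k>1$, choose $i$ with $\epsilon_i>0$ on this segment. If $i^*$ were not a left descent
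of $h$, the rest $h^{-1}w_0$ of the segment would have a word ending in $i$, and
$\epsilon_i$ would vanish. So $i$ is a left descent of $w_k^{(j+1)}$, hence a right
descent of $w_{k-1}^{(j+1)}$. Thus the tail $w_{k-1}^{(j+1)}$ has a word ending in $i$,
and it is non-zero.
\end{proof}

\subsection{Proof of Proposition \ref{disc}}
An automorphism of a generic local system on a circle fixes all its invariant flags.
So $T_b$ is trivial on $\cX_{\G,{\rm D}_d}$. Take an even multiple $M>2m+4$ of $d$. On
$\cX_{\G,{\rm D}_M}$ the map $T_b$ is a cluster transformation
\cite[Theorem 2.6]{GS}. It fixes every positive point whose coordinates are invariant
under the deck group of ${\rm D}_M\to{\rm D}_d$.

In particular, its tropicalization fixes $(1,\dots,1)$, an interior point of the
positive orthant. By (C2), $T_b$ permutes the coordinates by an automorphism of the
quiver. This automorphism preserves each deck orbit, since all deck-invariant points
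are fixed. Each level is an oriented cycle, so on each level it agrees with a deck
transformation. Adjacent levels are joined by arrows, and by (Q2) a vertex has at most
one arrow to a given adjacent level. So it is the same deck transformation on all
levels.

Thus $T_b$ shifts all segments by the same amount. Suppose that $m\ge1$. By Lemma
\ref{top} this amount is $\nu+m$ modulo $M$. By the same lemma for $b^{-1}$ it is $\nu$.
This contradicts $M>m$. So $b=\Delta^\nu$ is a rotation, and it is trivial on
$\cX_{\G,{\rm D}_d}$ only if $d$ divides $\nu$. \qed

\subsection{Proof of Theorem \ref{kernel}}
Take an element of the kernel, with components $\gamma\in\Gamma_\bS$,
$\sigma\in{\rm Out}(\G)$, $b_\pi$ and $w_p$. We first show that $\gamma$ is a product of
the rotations $r_\pi^{\pm1}$. For a punctured disc this is automatic. For an annulus,
$\gamma$ cannot interchange the boundary circles, since their configurations of flags
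vary independently for a fixed monodromy.

Let $\pi_1\bS$ be non-abelian. The pair $(\gamma,\sigma)$ acts trivially on the
character variety, and $\sigma$ fixes the local systems coming from the principal
${\rm PGL}_2$. So $\gamma$ acts trivially on the Teichm\"uller space with variable
boundary lengths. It is therefore a product of rotations, possibly times the elliptic
involution of a torus with one hole or puncture.

In the elliptic case a generic pair $(a,a')\in\G^2$ would be inverted by an
automorphism $\tau$ of $\G$. Then $\tau$, $a\tau$, $a'\tau$ would be involutions in
${\rm Aut}(\G)$. Let $r$ be the rank. Involutions form a variety of dimension $N+r$, so
$2(2N+r)\le3(N+r)$. This gives $N\le r$, which fails for $r\ge2$.

Multiplying by the elements $(r_\pi^{-1}\Delta_\pi)^{\pm1}$, we may now assume that
$\gamma=1$. Then $\sigma$ fixes a generic conjugacy class of $\G$, so $\sigma=1$. Each
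$w_p$ fixes the monodromy $\mu_p$, so $w_p=1$. By Proposition \ref{disc}, each $b_\pi$
acts as a power of the Dehn twist along $\pi$. Modulo the same elements, we are left
with a product of boundary twists.

Such a product moves the flags on each boundary circle by a power of its monodromy. If
$\pi_1\bS$ is non-abelian, a generic local system has no automorphisms, so all the
powers are zero. For an annulus the two powers must cancel in $\Gamma_\bS$. For a
punctured disc the twist is trivial in $\Gamma_\bS$. \qed

\subsection{Proof of Theorem \ref{Lus}}
Lusztig's automorphisms preserve the integral form of ${\rm U}_q(\mathfrak g)$ whose
specialization at $q=1$ is $\mathcal O(\G^*)$ \cite{DKP}. The group $\G^*$ is a moduli
space of local systems on ${\rm D}_2$ with pinnings \cite[\S5.2]{GS}, and the induced
action on it is the geometric one \cite{Bo}; see also \cite[\S4.3]{S}.

Let $b$ act trivially on ${\rm U}_q(\mathfrak g)$. Forgetting the pinnings, we see that
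$T_b$ fixes a generic local system on a circle with two flags. By Proposition
\ref{disc}, $b=\Delta^{2k}$. But $\Delta^2$ fixes $K_i$ and sends $E_i$ to a multiple
of $K_i^{\pm2}E_i$, the sign depending on conventions. Hence $k=0$. \qed

\end{document}
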